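\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\weak}[1]{\xRightarrow{#1}}
\newcommand{\rew}[1]{\xhookrightarrow{\,#1\,}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\dist}{\mathsf{dist}}

\title{Weak Bisimulation Finiteness of Basic Parallel Processes\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

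\begin{document}
\maketitle

\begin{abstract}
A basic parallel process, or communication-free Petri net, is weakly bisimulation finite if some finite system is weakly bisimilar to it.
We show that this property is undecidable, and in fact $\Sigma^0_1$-complete, already for normed processes with two visible actions.
The proof has three parts.
We encode a counter machine so that its control state is the difference between the two sides of the bisimulation game.
If the machine halts, we show that all large counter values become equivalent.
If it does not halt, we show that there is no least value at which such a collapse could begin.
Decidability of the problem had been open: the best lower bound was \textsc{PSpace}-hardness, and undecidability was known for general Petri nets.
\end{abstract}

\section{Introduction}

A system with infinitely many configurations may still have only finitely many behaviors.
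In that case it can be replaced by a finite system, to which all methods of finite-state verification apply.
Recognizing this situation is known as the \emph{finiteness} or \emph{regularity} problem.

For systems with internal steps, written here as $\eps$-transitions, a standard notion of equal behavior is \emph{weak bisimilarity}.
It has a description as a game on pairs of configurations.
In each round Attacker moves on one side, and Defender has to perform the same visible action on the other side, with as many $\eps$-transitions before and after it as she likes.
The configurations are weakly bisimilar if she can always reply.
The \emph{weak bisimulation finiteness} problem asks whether a given configuration is weakly bisimilar to a configuration of some finite system.

Two basic sources of infinitely many configurations are recursion and the creation of parallel components.
For recursion, G\"oller and Parys~\cite{GP23} determined the complexity of the problem on pushdown systems with deterministic $\eps$-transitions, after Jan\v{c}ar~\cite{Jan20} had proved it decidable.
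They showed that it is 2-\textsc{ExpTime}-complete, and that the finite system never needs more than doubly exponentially many configurations.
The simplest model of parallel components is that of \emph{basic parallel processes} (BPP)~\cite{Chr93}.
Here a configuration is a multiset of variables, each of which is rewritten independently of the others.
Equivalently, a BPP is a labeled Petri net in which every transition consumes exactly one token.

For general Petri nets, Jan\v{c}ar and Esparza~\cite{JE96} proved in 1996 that weak bisimulation finiteness is undecidable.
For BPP, where components cannot synchronize, the question remained open; see~\cite{Srb03} and Srba's survey~\cite{Srb04}.
Mayr~\cite{May00} proved $\Pi^p_2$-hardness.
Srba~\cite{Srb03} raised this to \textsc{PSpace}-hardness, also for \emph{normed} BPP, in which every variable can terminate.
To our knowledge these are the best published bounds.

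\paragraph{Our contribution.}
We prove that weak bisimulation finiteness of BPP is undecidable, and more precisely $\Sigma^0_1$-complete.
This holds for BPP with two visible actions in which every variable can disappear by $\eps$-transitions, and so for normed BPP.
It strengthens the theorem of Jan\v{c}ar and Esparza to nets without any synchronization.
It also shows that the doubly exponential bound of~\cite{GP23} has no computable counterpart for BPP.

Like G\"oller and Parys, we treat finiteness as a question about the \emph{threshold} beyond which further repetitions of a pumped part make no difference.
Their lower bound builds a counter whose values collapse exactly when Defender wins the simulation of a machine, using gadgets that have only finitely many classes.
Their upper bound fixes the least threshold and compares a run that descends from it with a matching run from an equivalent configuration.
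Our reduction takes its general shape from the former, and our correctness proof resembles the latter.
We run the simulation on the very counters that are to collapse, and we prove this circular construction correct by a descent from the least threshold.
The new technical ingredient is a counter that Attacker can decrease only one unit at a time, although no visible transition ever decreases it.

\paragraph{Related and future work.}
Without $\eps$-transitions, bisimulation finiteness is \textsc{PSpace}-complete for BPP~\cite{Srb02,Kot05} and decidable for Petri nets~\cite{JE96}.
Obtaining hardness of finiteness from the equivalence of two processes that are known to be finite is an idea found already in~\cite{Srb02}.
Weak bisimilarity between a BPP and a \emph{given} finite system is decidable~\cite{May96,JKM01}.
Weak bisimilarity between two BPP was shown decidable for subclasses by Hirshfeld~\cite{Hir96} and Stirling~\cite{Sti01}.
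Variables that silently generate other variables, which we use throughout, are central in the latter work.

Our simulation is imperfect, in that counters may increase spontaneously, as in the incrementing automata of Demri and Lazi\'c~\cite{DL09}.
We control these errors by drawing all counter values from a common pool.
This technique is adapted from undecidability proofs for reset nets and lossy counter machines, due to Dufourd, Finkel, and Schnoebelen~\cite{DFS98} and to Mayr~\cite{May03}.
We do not know whether the problem is decidable for BPP with a single visible action.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the main theorem, and Section~\ref{sec:overview} outlines the proof.
Section~\ref{sec:basics} collects general facts about BPP.
In Section~\ref{sec:programs} we turn a counter machine into a program that tolerates errors, and in Section~\ref{sec:construction} we turn this program into a BPP.
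The halting case is treated in Section~\ref{sec:collapse}, and the non-halting case in Section~\ref{sec:core}.
Section~\ref{sec:conclusion} closes the paper.

\section{Preliminaries}\label{sec:prelim}

Let $I$ be a finite set.
Vectors in $\N^I$ are compared componentwise, and minima are taken componentwise.
We write $\zero$ for the zero vector, $e_i$ for the $i$-th unit vector, and $\|x\|$ for the sum of the entries of $x$.
By $x\ominus y$ we mean $x-y$ with negative entries replaced by $0$.

An \emph{$\eps$-LTS} consists of a set of \emph{configurations}, a finite set $\Act$ of \emph{visible actions}, and a relation $\to_a$ on configurations for each $a\in\Act\cup\{\eps\}$.
We write $\weak{\eps}$ for $\to_\eps^*$ and, when $a\in\Act$, we write $\weak{a}$ for ${\to_\eps^*}\circ{\to_a}\circ{\to_\eps^*}$.
The notation extends to words by composition.
A symmetric relation $R$ is a \emph{weak bisimulation} if, whenever $(\alpha,\beta)\in R$ and $\alpha\to_a\alpha'$ with $a\in\Act\cup\{\eps\}$, there is $\beta'$ with $\beta\weak{a}\beta'$ and $(\alpha',\beta')\in R$.
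The largest weak bisimulation is an equivalence relation, denoted $\approx$.
Its equivalence classes are simply called \emph{classes}.
If $\alpha\approx\beta$ and $\alpha\weak{a}\alpha'$, then there is a run $\beta\weak{a}\beta'$ with $\alpha'\approx\beta'$.
We call such a run an \emph{answer}.

A configuration is \emph{weakly bisimulation finite} if it is weakly bisimilar to a configuration of a finite $\eps$-LTS, in the disjoint union of the two systems.
Passing to the quotient shows that this holds if, and only if, the configurations reachable from it lie in finitely many classes.

A \emph{BPP} is a triple $\Pp=(V,\Act,\Delta)$, where $V$ is a finite set of \emph{variables}.
Its configurations are the finite multisets over $V$.
We write them as commutative products, with $\one$ for the empty one.
The finite set $\Delta$ consists of \emph{rules} $X\rew{a}\alpha$, where $X\in V$, $a\in\Act\cup\{\eps\}$, and $\alpha$ is a configuration.
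Such a rule yields the transition $X\gamma\to_a\alpha\gamma$ for every configuration $\gamma$.
The BPP is \emph{normed} if $\one$ is reachable from every variable, and \emph{erasable} if even $X\weak{\eps}\one$ for every variable $X$.

We study the following problem.

\medskip
\noindent\underline{\textsc{Weak Bisimulation Finiteness for BPP}}\\
\textbf{INPUT:} A BPP $\Pp$ and a variable $X$ of $\Pp$.\\
\textbf{QUESTION:} Is $X$ weakly bisimulation finite?
\medskip

\begin{theorem}\label{thm:main}
\textsc{Weak Bisimulation Finiteness for BPP} is $\Sigma^0_1$-complete, and hence undecidable.
This remains true for erasable BPP with two visible actions.
\end{theorem}

\section{Overview of the proof}\label{sec:overview}

We reduce from the halting problem for counter machines.
The scheme of~\cite{GP23} cannot be used as it stands.
There, a counter collapses if two auxiliary configurations are equivalent, and these two are weakly bisimulation finite whatever the machine does.
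For BPP the equivalence of two such configurations is decidable, since one can search for the two finite systems.
So the part that simulates the machine may be finite only when the machine halts.

Our BPP has two kinds of variables.
The \emph{tokens} $C_i$ store counter values.
The \emph{marks} $q^0$ and $q^1$ belong to a control state $q$.
A mark can silently duplicate itself and disappear, so only its presence matters.
Finiteness therefore comes down to whether $C_i^{n+1}\approx C_i^n$ for large $n$.

No visible transition consumes a token.
A token can only be \emph{spent}, by an $\eps$-transition that exchanges it for almost all marks.
In the game from $(C_i^{n+1},C_i^n)$, Attacker spends the surplus token and Defender stands still.
The two sides now have the same tokens and differ in their marks.
Every token can imitate the visible actions of every mark, so the difference shows directly only when no token is left.
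Attacker thus has to get rid of all tokens while keeping the marks different.

\paragraph{One token at a time.}
Usually, spending a token destroys the difference: Defender spends one too, and receives the marks she was missing.
There is one exception.
Every counter $i$ has a special state $d_i$, and a token $C_i$ yields either of $d_i^0$ and $d_i^1$, but not both.
If Attacker has both marks and Defender has neither, he can spend one $C_i$ and remain ahead.
Spending a second one would let her catch up.
To continue, he must move the difference to other marks, along visible rules that follow the control graph of a program.
In this way the difference between the two sides becomes a control state, which a single BPP configuration does not have.
Increments are attached to these visible rules.
A zero test in a state $q$ is obtained by letting the tested tokens generate the marks of $q$ for free.

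\paragraph{Errors.}
Attacker may omit a decrement, and he may create extra tokens.
We use a program in which such errors do not help.
It simulates the machine with the available tokens, and discards one token only when the machine is using all of them.
If the machine needs unbounded space, all tokens can be discarded in turn.
If it halts and there are many tokens, then every discarded token has to be paid for by an error that creates one.
Large counter values then become equivalent.

\paragraph{Breaking the circle.}
Defender can deviate as well, by spending a token on her own initiative.
To punish this we need to know that different numbers of tokens can be told apart, which is what we are trying to prove.
We therefore take the least $n$ such that $n$ tokens can be confused with more.
As long as the counters stay at most $n$, Defender cannot afford to lose a token.
If the machine does not halt, our program empties the counters without ever exceeding $n$, and this gives a contradiction.

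\section{Some basics on basic parallel processes}\label{sec:basics}

We use the following standard facts, often without mention.

\begin{lemma}\label{lem:basic}
Let $\alpha,\beta,\gamma$ be configurations of a BPP.
\begin{enumerate}
\item If $\alpha\approx\beta$, then $\alpha\gamma\approx\beta\gamma$.
\item If $\alpha\weak{\eps}\beta$ and $\beta\weak{\eps}\alpha$, then $\alpha\approx\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, the pairs $(\alpha\gamma,\beta\gamma)$ with $\alpha\approx\beta$ form a weak bisimulation: a move in $\gamma$ is copied, and a move in $\alpha$ is answered in $\beta$.
For Item 2, Defender moves silently to Attacker's configuration and then copies his move.
\end{proof}

Membership in $\Sigma^0_1$ will come from a known result.

\begin{lemma}[\cite{May96,JKM01}]\label{lem:given}
It is decidable whether a given configuration of a BPP is weakly bisimilar to a given configuration of a finite $\eps$-LTS.\qed
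\end{lemma}

The next lemma allows us to use as many visible actions as we like.

\begin{lemma}\label{lem:two}
From an erasable BPP $\Pp$ one can compute an erasable BPP $\Pp'$ with two visible actions, containing the variables of $\Pp$, such that a variable of $\Pp$ is weakly bisimulation finite in $\Pp$ if, and only if, it is so in $\Pp'$.
\end{lemma}

\begin{proof}
Let the visible actions of $\Pp$ be $1,\dots,k$.
Those of $\Pp'$ are $\mathsf a$ and $\mathsf b$.
We add variables $L_0,\dots,L_k$ with the rules
\[
L_j\rew{\eps}L_jL_j,\qquad L_j\rew{\eps}\one,\qquad L_0\rew{\mathsf a}L_0,\qquad L_j\rew{\mathsf b}L_{j-1}\ \text{ if }j\geq1.
\]
We keep the $\eps$-rules of $\Pp$, and replace every visible rule $X\rew{j}\alpha$ by $X\rew{\mathsf a}\alpha L_j$.
Write $\approx'$ for weak bisimilarity in $\Pp'$.
Below, $\alpha$ and $\beta$ range over configurations of $\Pp$, and $\lambda$ over products of the new variables.

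Let $\dist(\gamma)$ be the least $j$ such that $\gamma\weak{\mathsf b^j\mathsf a}\gamma'$ for some $\gamma'$, or $\infty$ if there is none.
This number depends only on the class of $\gamma$.
If $\alpha$ can weakly perform $\mathsf a$, then $\dist(\alpha\lambda)=0$.
Otherwise $\dist(\alpha\lambda)$ is the least index occurring in $\lambda$, or $\infty$ if $\lambda=\one$.
Since $\Pp'$ is erasable, for $j\geq1$ a configuration contains $L_j$ exactly when it can silently reach some $\gamma$ with $\dist(\gamma)=j$.
Hence equivalent configurations contain the same variables among $L_1,\dots,L_k$.

We claim that $\alpha\approx\beta$ if, and only if, $\alpha\approx'\beta$.
The pairs $(\alpha\lambda,\beta\lambda)$ with $\alpha\approx\beta$ form a weak bisimulation in $\Pp'$, which gives one direction.
For the other, we check that $\approx'$, restricted to configurations of $\Pp$, is a weak bisimulation in $\Pp$.
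Their $\eps$-transitions are the same in both systems.
So let $\alpha\approx'\beta$ and $\alpha\to_j\alpha'$ in $\Pp$.
An answer to $\alpha\to_{\mathsf a}\alpha'L_j$ must produce $L_j$.
It therefore ends in some $\beta'L_j^h$, where $\beta\weak{j}\beta'$ in $\Pp$.
An answer to the further move $\alpha'L_j\to_\eps\alpha'$ must erase all copies of $L_j$.
It ends in some $\beta''\approx'\alpha'$ with $\beta'\weak{\eps}\beta''$ in $\Pp$, which proves the claim.

Every configuration reachable from a variable $X$ of $\Pp$ in $\Pp'$ has the form $\alpha\lambda$, with $\alpha$ reachable from $X$ in $\Pp$.
Every such $\alpha$ is itself reachable in $\Pp'$.
Since $L_jL_j\approx'L_j$, the products $\lambda$ lie in finitely many classes.
The lemma now follows from the claim and Lemma~\ref{lem:basic}.
\end{proof}

\section{Counter programs}\label{sec:programs}

In this section we define the programs that our BPP can simulate.
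Their peculiarity is that each counter is decremented in a single state.

A \emph{counter program} consists of
\begin{itemize}
\item a finite set $I$ of \emph{counters};
\item a finite set $Q$ of \emph{states}, containing pairwise distinct \emph{decrementing states} $d_i$ for $i\in I$, the other states being \emph{ordinary};
\item a set $Z(q)\subseteq I$ of \emph{tested counters} for every $q\in Q$, where $Z(d_i)=\emptyset$ for all $i$;
\item a finite set $T\subseteq Q\times\N^I\times Q$ of \emph{edges}, such that every edge entering a decrementing state leaves an ordinary state and carries the vector $\zero$.
\end{itemize}
Let $\delta(d_i)=e_i$, and let $\delta(q)=\zero$ for ordinary $q$.
A \emph{position} is a pair $(q,x)\in Q\times\N^I$.
It is \emph{legal} if $x_i=0$ for all $i\in Z(q)$, and its \emph{total} is $\|x\|$.
There is a \emph{step} from $(q,x)$ to $(q',x')$ along an edge $(q,v,q')$ if both positions are legal and
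\[
x'\geq x+v-\delta(q').
\]
The step is \emph{exact} if equality holds.
A \emph{run} is a sequence of consecutive steps.
A position is \emph{drainable} if it is legal and some run, possibly empty and not necessarily exact, leads from it to a position with vector $\zero$.

\begin{lemma}\label{lem:drain}
In every counter program the following hold.
\begin{enumerate}
\item Every position $(q,\zero)$ is drainable.
\item If $(q,x)$ is drainable and $y\leq x$, then $(q,y)$ is drainable.
\item If $(q,x)$ is legal, $(q,v,q')\in T$, and $(q',(x+v)\ominus\delta(q'))$ is drainable, then $(q,x)$ is drainable.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 3 follow from the definitions.
In Item 2 the position $(q,y)$ is legal, and every successor of $(q,x)$ is a successor of $(q,y)$.
\end{proof}

A \emph{counter machine} $\Mm$ has counters $1,\dots,r$, all initially zero, and finitely many labels, with initial label $\ell_0$.
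Each label carries one instruction: ``increment $h$ and go to $\ell'$'', or ``if $h$ is zero go to $\ell'$, else decrement $h$ and go to $\ell''$'', or ``halt''.
The halting problem for these machines is $\Sigma^0_1$-complete~\cite{Min67}.
We insert an increment of a fresh counter before every instruction.
We may thus assume that $r\geq1$ and that the sum of the counters is unbounded whenever $\Mm$ does not halt.

Fix such a machine $\Mm$ for the rest of the paper.
We build a counter program from it in two stages.

\paragraph{Commands.}
The \emph{main counters} are $1,\dots,r$ and a further counter $\pi$, the \emph{pool}.
The \emph{main states} are the labels of $\Mm$ and a further state $s$.
A \emph{command} leads from a main state $p$ to a main state $p'$.
It checks that all counters in a set $Y$ are zero, possibly decrements one counter $i$, and adds a vector $v$.
We take the following commands.
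\begin{center}
\begin{tabular}{l|ccccc}
 & $p$ & $Y$ & $i$ & $v$ & $p'$\\\hline
for each $h\in\{1,\dots,r\}$ & $s$ & $\emptyset$ & $h$ & $e_\pi$ & $s$\\
to start the machine & $s$ & $\{1,\dots,r\}$ & none & $\zero$ & $\ell_0$\\
if $\ell$ increments $h$ & $\ell$ & $\emptyset$ & $\pi$ & $e_h$ & $\ell'$\\
if $\ell$ tests $h$ (zero branch) & $\ell$ & $\{h\}$ & none & $\zero$ & $\ell'$\\
if $\ell$ tests $h$ (other branch) & $\ell$ & $\emptyset$ & $h$ & $e_\pi$ & $\ell''$\\
for each label $\ell$ and $h\in\{1,\dots,r\}$ & $\ell$ & $\{\pi\}$ & $h$ & $\zero$ & $s$
\end{tabular}
\end{center}
The commands in the last row are the \emph{overflows}.
All other commands preserve the total.

\paragraph{Edges.}
Several commands may decrement the same counter $i$, so we have to remember where to continue after $d_i$.
To every command $\theta$ with a decrement we assign a new counter $f_\theta$, called a \emph{flag}.
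Let $F$ be the set of flags, and put $Z(p)=F$ for every main state $p$.
A command $\theta$ without a decrement is implemented by the edges
\[
p\xrightarrow{\ \zero\ }\theta_1\xrightarrow{\ v\ }p',
\]
and a command $\theta$ that decrements $i$ by the edges
\[
p\xrightarrow{\ e_{f_\theta}\ }\theta_1\xrightarrow{\ \zero\ }d_i\xrightarrow{\ \zero\ }\theta_2\xrightarrow{\ \zero\ }d_{f_\theta}\xrightarrow{\ v\ }p'.
\]
Here $\theta_1$ and $\theta_2$ are new ordinary states, with $Z(\theta_1)=Y$ and $Z(\theta_2)=F\setminus\{f_\theta\}$.
Finally, for every main counter $i$ we add the edge $(d_i,\zero,s)$.
Note that $s$ has outgoing edges, that all of them enter ordinary states, and that some edge carries the vector $e_\pi$.

\begin{lemma}\label{lem:halts}
If $\Mm$ halts, then only finitely many positions are drainable.
\end{lemma}

\begin{proof}
Call a position \emph{main} if its state is main.
Consider a piece of a run from a main position $(p,x)$ to the next main position $(p',x')$.
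It begins with the first edge of some command $\theta$.
If $\theta$ decrements $i$, then $f_\theta$ is positive in $\theta_1$, in $d_i$, and in the state that follows $d_i$.
All successors of $d_i$ other than $\theta_2$ test $f_\theta$.
So in either case the piece follows the edges of $\theta$.
It follows that $x$ is zero on $Y$ and that $x'\geq x-e_i+v$, where $e_i$ is omitted if $\theta$ has no decrement.
We say that $\theta$ is executed \emph{exactly} if equality holds.
A command other than an overflow keeps the total if it is executed exactly, and increases it otherwise.
An overflow decreases the total by at most one.

Let $H$ bound the sum of the counters in the computation of $\Mm$.
Consider a run from $(s,x)$ with $\|x\|>H$.
We claim that all its main positions have total at least $\|x\|$.
This is clear before the first overflow.
As long as all commands are executed exactly, the counters $1,\dots,r$ follow the computation of $\Mm$ from the moment $\ell_0$ is entered.
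The pool then holds at least $\|x\|-H>0$, so no overflow is possible.
Hence the first overflow is preceded by an inexact command, and it returns to $s$ with total at least $\|x\|$.
The claim follows by induction on the number of overflows.

Now take any run from a position with total at least $H+6$.
Before its first main position, and after each main position until the next, it enters at most two decrementing states.
The total drops by at most two in each of these stretches.
So the main positions have total at least $H+4$ before the first overflow, and by the claim at least $H+3$ afterwards.
All positions of the run therefore have positive total.
Thus every drainable position has total less than $H+6$.
\end{proof}

\begin{lemma}\label{lem:loops}
Suppose that $\Mm$ does not halt.
Let $i$ be a main counter, let $n\geq1$, and let $q\in\{s,d_i\}$.
Then there is a run of exact steps from $(q,ne_i)$ to $(s,\zero)$ in which main counters never exceed $n$ and flags never exceed $1$.
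Its first step enters an ordinary state.
\end{lemma}

\begin{proof}
If $q=d_i$, we first take the edge to $s$.
From a legal position in state $s$ with positive total, we move the contents of the counters $1,\dots,r$ to the pool and start the machine.
We follow its computation until the pool is empty, which happens because the sum of its counters is unbounded.
Some counter $h$ is then positive, and an overflow returns to $s$ with the total decreased by one.
We do this $n$ times.
Each command decrements before it adds $v$, and raises at most one flag, which it lowers again.
This gives the bounds.
\end{proof}

\section{The construction}\label{sec:construction}

We now translate the program of Section~\ref{sec:programs} into a BPP $\Pp$.
Its variables are the \emph{tokens} $C_i$ for $i\in I$, and the \emph{marks} $q^0,q^1$ for $q\in Q$.
Let $M$ be the set of marks.
For $x\in\N^I$ we write $C^x$ for $\prod_{i\in I}C_i^{x_i}$.
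The visible actions are $o_i$ for $i\in I$, and $a_{t,b}$ for $t\in T$ and $b\in\{0,1\}$.
In the following rules, $m$ ranges over $M$, $i$ over $I$, and $b$ over $\{0,1\}$:
\begin{align}
&m\rew{\eps}mm,\qquad m\rew{\eps}\one,\label{r:mark}\\
&C_i\rew{\eps}\textstyle\prod\big(M\setminus\{d_i^b\}\big),\label{r:spend}\\
&C_i\rew{\eps}C_i\,q^b&&\text{if }i\in Z(q),\label{r:gen}\\
&C_i\rew{o_i}C_i,\label{r:obs}\\
&q^b\rew{a_{t,b}}p^0p^1C^v&&\text{if }t=(q,v,p)\in T,\label{r:edge}\\
&C_i\rew{a_{t,b}}C_i\,C^v&&\text{if }t=(q,v,p)\in T.\label{r:imitate}
\end{align}
Applying Rule~\eqref{r:spend} is called \emph{spending} a token.
By Rules~\eqref{r:mark} and~\eqref{r:spend}, $\Pp$ is erasable.

For a configuration $\alpha$, let $\cnt(\alpha)\in\N^I$ give the number of its tokens of each kind, and let $\mk(\alpha)\subseteq M$ be the set of its marks.
We call $\cnt(\alpha)$ the \emph{count} of $\alpha$.
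Spending $C_i$ subtracts $e_i$ from the count.
A transition labeled $a_{t,b}$ adds the vector of $t$, whichever rule it uses.
No other transition changes the count.

The marks that Rule~\eqref{r:gen} can produce from $C^x$ form the set
\[
\Gen(x)=\{q^b\in M\mid (q,x)\text{ is not legal}\}.
\]
This set grows with $x$, and it never contains a mark of a decrementing state.

\begin{lemma}\label{lem:silent}
Let $x\in\N^I$ and $m\in M\cup\{\one\}$.
\begin{enumerate}
\item If $\alpha\weak{\eps}\beta$ and $\cnt(\beta)\geq\cnt(\alpha)=x$, then $\cnt(\beta)=x$ and $\mk(\beta)\subseteq\mk(\alpha)\cup\Gen(x)$.
\item If $\cnt(\beta)=x$ and $\mk(\beta)\subseteq\{m\}\cup\Gen(x)$, then $\beta\approx mC^x$ or $\beta\approx C^x$.
\item If $\alpha\approx\beta$, then $\cnt(\alpha)$ and $\cnt(\beta)$ are zero on the same counters.
\end{enumerate}
\end{lemma}

\begin{proof}
In Item 1 no token is spent, so only Rules~\eqref{r:mark} and~\eqref{r:gen} are used.
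For Item 2, Lemma~\ref{lem:basic} gives $mm\approx m$, and $m'C^x\approx C^x$ for all $m'\in\Gen(x)$.
Item 3 holds because a configuration can weakly perform $o_i$ exactly when it contains $C_i$.
\end{proof}

\section{Collapsing the counters}\label{sec:collapse}

Throughout this section we assume that $\Mm$ halts.
By Lemma~\ref{lem:halts} we can fix $K\geq2$ such that no position with a counter of value at least $K-1$ is drainable.
We write $x\equiv y$ if $\min(x_i,K)=\min(y_i,K)$ for all $i\in I$.

We describe the marks that Defender can do without.
For $y\in\N^I$ and a configuration $\beta$ with count $y$, let
\begin{align*}
\Red(y)&=\{q^b\mid (q,\,y\ominus\delta(q))\text{ is not drainable}\},\\
\Cl(\beta)&=\mk(\beta)\cup\Red(y)\cup\{d_i^b\mid d_i^{1-b}\in\mk(\beta)\text{ and }(d_i,y)\text{ is not drainable}\}.
\end{align*}
The last set reflects that Attacker loses his right to a decrement once Defender holds one mark of $d_i$.
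We record three properties.
\begin{enumerate}
\item[(P1)] $\Cl(\beta)\subseteq\Cl(\beta\gamma)$ for every $\gamma$. This follows from Lemma~\ref{lem:drain}(2).
\item[(P2)] If some entry of $y$ is at least $K$, then $\Red(y)=M$.
\item[(P3)] If $x\equiv y$, then $\Red(x)=\Red(y)$, and $(q,x)$ is drainable exactly when $(q,y)$ is. Indeed, either $x=y$, or both vectors have an entry that is at least $K$.
\end{enumerate}
We say that $\beta$ \emph{dominates} $\alpha$ if $\cnt(\alpha)\equiv\cnt(\beta)$ and $\mk(\alpha)\subseteq\Cl(\beta)$.
The next two lemmata show that domination can be maintained along transitions, and that it can be made mutual by silent moves.

\begin{lemma}\label{lem:simulate}
If $\beta$ dominates $\alpha$ and $\alpha\to_a\alpha'$, then $\beta\weak{a}\beta'$ for some $\beta'$ that dominates $\alpha'$.
\end{lemma}

\begin{proof}
Let $x=\cnt(\alpha)$ and $y=\cnt(\beta)$.
We distinguish cases by the rule applied to $\alpha$.

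\emph{Rules~\eqref{r:mark} and~\eqref{r:gen}.}
We take $\beta'=\beta$.
The count is unchanged, and any new mark lies in $\Gen(x)\subseteq\Red(x)=\Red(y)$.

\emph{Rules~\eqref{r:obs} and~\eqref{r:imitate}.}
Since $x\equiv y$, the same rule applies to $\beta$.
Both counts grow by the same vector, and we conclude by (P1).

\emph{Rule~\eqref{r:edge}, for $t=(q,v,p)$ and the mark $q^b$.}
If $q^b\in\mk(\beta)\cup\Gen(y)$, then $\beta$ can silently produce a new copy of $q^b$ and apply the same rule to it.
The result $\beta p^0p^1C^v$ dominates $\alpha'$ by (P1).

Otherwise $(q,y)$ is legal and $q^b\in\Cl(\beta)\setminus\mk(\beta)$.
By the definition of $\Cl$ and Lemma~\ref{lem:drain}(2), the position $(q,y)$ is not drainable.
Lemma~\ref{lem:drain}(1) gives $y\neq\zero$, so Rule~\eqref{r:imitate} leads from $\beta$ to $\beta'=\beta C^v$.
Lemma~\ref{lem:drain}(3) gives $p^0,p^1\in\Red(y+v)$.
Together with (P1), this shows that $\beta'$ dominates $\alpha'$.

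\emph{Rule~\eqref{r:spend}, exchanging $C_i$ for the marks in $M\setminus\{d_i^b\}$.}
If $x_i>K$, then $x-e_i\equiv y$ and $\Cl(\beta)=M$ by (P2), so $\beta'=\beta$ works.
Suppose that $x_i\leq K$, which implies $y_i\geq x_i$.
We let $\beta$ spend $y_i-x_i+1$ tokens $C_i$, so that the counts are again related by $\equiv$.
If at least two tokens are spent, we use both versions of Rule~\eqref{r:spend} and obtain all marks.
If one token is spent, there are three possibilities.
\begin{itemize}
\item The configuration $\beta$ contains a mark of $d_i$.
We choose the version of the rule that omits this mark, and again obtain all marks.
\item We have $d_i^b\notin\mk(\alpha)$.
We use the same version as $\alpha$ did, and get $\mk(\alpha')\subseteq\mk(\beta')$.
\item We have $d_i^b\in\mk(\alpha)$, and $\beta$ contains no mark of $d_i$.
Then $d_i^b\in\Cl(\beta)$ means that $d_i^b\in\Red(y)$, so $(d_i,y-e_i)$ is not drainable.
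We use the same version as $\alpha$ did.
The result $\beta'$ has count $y-e_i$ and contains all marks except $d_i^b$.
In particular it contains $d_i^{1-b}$, so $\Cl(\beta')=M$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:trim}
If $\beta$ dominates $\alpha$, then $\beta\weak{\eps}\beta'$ for some $\beta'$ such that $\alpha$ and $\beta'$ dominate each other.
\end{lemma}

\begin{proof}
Obtain $\beta'$ from $\beta$ by erasing all marks outside $\Cl(\alpha)$.
Then $\alpha$ dominates $\beta'$.
Conversely, let $m\in\mk(\alpha)\subseteq\Cl(\beta)$, and let $y=\cnt(\beta)$.
If $m\in\Red(y)$, then $m\in\Cl(\beta')$.
If $m\in\mk(\beta)$, then $m$ has not been erased.
In the remaining case $m=d_i^b$, the mark $d_i^{1-b}$ occurs in $\beta$, and $(d_i,y)$ is not drainable.
By (P3) we have $d_i^{1-b}\in\Cl(\alpha)$.
So this mark has not been erased, and $m\in\Cl(\beta')$.
\end{proof}

\begin{theorem}\label{thm:finite}
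If $\Mm$ halts, then $\Pp$ has at most $(K+1)^{|I|}\cdot2^{|M|}$ classes.
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:simulate} and~\ref{lem:trim}, mutual domination is a weak bisimulation.
It relates any two configurations that have the same set of marks and whose counts are related by $\equiv$.
\end{proof}

\section{Descending from the least threshold}\label{sec:core}

In this section we assume that $C_\pi$ is weakly bisimulation finite, and we deduce that $\Mm$ halts.

Some edge carries the vector $e_\pi$, so all positive powers of $C_\pi$ are reachable from $C_\pi$ by Rule~\eqref{r:imitate}.
Two of them must be equivalent.
We can therefore define $n$ as the least number for which there are a main counter $i$ and configurations $\alpha\approx\beta$, not necessarily reachable from $C_\pi$, with
\[
n=\cnt(\alpha)_i<\cnt(\beta)_i.
\]
By Lemma~\ref{lem:silent}(3) we have $n\geq1$.
Let $N\in\N^I$ have the value $n$ on main counters and $1$ on flags.

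\begin{lemma}\label{lem:exact}
If $\alpha\approx\beta$, then $\min(\cnt(\alpha),N)=\min(\cnt(\beta),N)$.
In particular, if also $\cnt(\alpha)\leq N$, then $\cnt(\beta)\geq\cnt(\alpha)$.
\end{lemma}

\begin{proof}
For main counters this is the minimality of $n$.
For flags it is Lemma~\ref{lem:silent}(3).
\end{proof}

Thus, below $N$, Defender cannot spend a token unless Attacker does.
If she holds at most one mark, this leaves her very little choice.

\begin{lemma}\label{lem:twoclasses}
Let $x\leq N$ and $m\in M\cup\{\one\}$.
If $\alpha\approx mC^x$ and $\alpha\weak{\eps}\alpha'$ with $\cnt(\alpha')=x$, then $\alpha'\approx mC^x$ or $\alpha'\approx C^x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exact}, an answer from $mC^x$ ends with count at least $x$.
Apply Items 1 and 2 of Lemma~\ref{lem:silent}.
\end{proof}

We say that a mark $m$ is \emph{hidden at $x$} if there are configurations $\alpha\approx\beta$, both with count $x$, such that $m\in\mk(\alpha)\setminus\mk(\beta)$.
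A position $(q,x)$ is \emph{hidden} if $q^0$ or $q^1$ is hidden at $x$.
It is \emph{strongly hidden} if two of the three configurations $C^x$, $q^0C^x$, and $q^1C^x$ are equivalent.
A strongly hidden position is hidden.

We will find a hidden position at the threshold, and then show that exact steps lead from it to further hidden positions.

\begin{lemma}\label{lem:start}
There is a main counter $i$ such that $(s,ne_i)$ or $(d_i,ne_i)$ is hidden.
\end{lemma}

\begin{proof}
Take $i$, $\alpha$, and $\beta$ as in the definition of $n$, and let $z=ne_i$.
Since $\Pp$ is erasable, $\beta\weak{\eps}C_i^{n+1}$.
Let an answer from $\alpha$ end in $\gamma$, so that $\gamma\approx C_i^{n+1}$.
Silent moves do not increase the count, so $\cnt(\gamma)_i\leq n$, and Lemma~\ref{lem:exact} gives $\cnt(\gamma)=z$.

Suppose that none of the marks $s^0,d_i^0,d_i^1$ is hidden at $z$, and let $m$ be one of them.
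Spending one token suitably and erasing the other marks gives $C_i^{n+1}\weak{\eps}mC^z$.
By Lemmata~\ref{lem:exact} and~\ref{lem:silent}(1), an answer from $\gamma$ ends with count $z$ and with marks in $\mk(\gamma)\cup\Gen(z)$.
These marks include $m$, as $m$ is not hidden.
Since $(s,z)$ and $(d_i,z)$ are legal, $m\notin\Gen(z)$.
So $\gamma$ contains all three marks.

Consequently $\gamma\weak{\eps}d_i^0d_i^1C^z$.
By Lemma~\ref{lem:exact}, an answer from $C_i^{n+1}$ spends at most one token.
If it spends one, it ends with count $z$ and without one of $d_i^0,d_i^1$, so that mark is hidden at $z$.
If it spends none, then by Lemma~\ref{lem:silent} it ends in the class of $C_i^{n+1}$, which is the class of $\gamma$.
Then $\gamma\approx d_i^0d_i^1C^z$, so $s^0$ is hidden at $z$.
Both cases contradict our assumption.
\end{proof}

The configurations witnessing that a mark is hidden may contain many other marks, and Defender could use these later.
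The following lemma removes all but one of them.

\begin{lemma}\label{lem:clean}
If $(q,x)$ is legal and hidden, and $x\leq N$, then $q^bC^x\approx mC^x$ for some $b\in\{0,1\}$ and some $m\in M\cup\{\one\}$ other than $q^b$.
\end{lemma}

\begin{proof}
Let $\alpha\approx\beta$ have count $x$, with $q^b\in\mk(\alpha)\setminus\mk(\beta)$.
Let an answer to $\alpha\weak{\eps}q^bC^x$ end in $\beta'$.
By Lemmata~\ref{lem:exact} and~\ref{lem:silent}(1), we have $\cnt(\beta')=x$ and $\mk(\beta')\subseteq\mk(\beta)\cup\Gen(x)$.
As $(q,x)$ is legal, $q^b\notin\mk(\beta')$.

For every $m\in\mk(\beta')$ we have $\beta'\weak{\eps}mC^x$.
Since $\beta'\approx q^bC^x$, Lemma~\ref{lem:twoclasses} yields $mC^x\approx q^bC^x$ or $mC^x\approx C^x$.
If the first alternative holds for some $m$, we are done.
Otherwise Lemma~\ref{lem:basic}(1) lets us delete the marks of $\beta'$ one at a time without changing the class.
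Then $q^bC^x\approx\beta'\approx C^x$, and we take $m=\one$.
\end{proof}

We come to the main lemma of this section.

\begin{lemma}\label{lem:step}
Consider an exact step from $(q,x)$ to $(p,x')$, where $x,x'\leq N$.
\begin{enumerate}
\item If $p$ is ordinary and $(q,x)$ is hidden, then $(p,x')$ is strongly hidden.
\item If $p$ is decrementing and $(q,x)$ is strongly hidden, then $(p,x')$ is hidden.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=(q,v,p)$ be the edge of the step, and let $y=x+v$.
In Item 1 we have $y=x'$.
In Item 2 we have $y=x$, and $q$ is ordinary.
In both cases $y\leq N$.

We choose $b$ and $m\neq q^b$ such that $q^bC^x\approx mC^x$.
In Item 1 they come from Lemma~\ref{lem:clean}.
In Item 2 they come from the definition of a strongly hidden position, so that $m\in\{\one,q^{1-b}\}$.

Consider the transition $q^bC^x\to_{a_{t,b}}p^0p^1C^y$ and an answer to it from $mC^x$.
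The only visible transition of the answer adds $v$ to the count.
By Lemma~\ref{lem:exact} the final count is at least $y$, so no token is spent.
Before the visible transition, all marks thus lie in $\{m\}\cup\Gen(x)$.
This set does not contain $q^b$, because $(q,x)$ is legal.
So the visible transition uses Rule~\eqref{r:imitate}, and the answer ends with count $y$ and with marks in $\{m\}\cup\Gen(y)$.
Lemma~\ref{lem:silent}(2) gives
\begin{equation}\label{eq:pair}
p^0p^1C^y\approx m'C^y\qquad\text{for some }m'\in\{m,\one\}.
\end{equation}

For Item 1, the left-hand side of~\eqref{eq:pair} silently reaches each of $C^y$, $p^0C^y$, and $p^1C^y$.
By Lemma~\ref{lem:twoclasses} these three configurations lie in at most two classes.
So $(p,y)$ is strongly hidden.

For Item 2, let $p=d_i$, so that $x'=y-e_i$.
We spend one token $C_i$ on the left-hand side of~\eqref{eq:pair}.
The result has count $x'$ and still contains both $d_i^0$ and $d_i^1$.
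Let an answer from $m'C^y$ end in $\beta$.
Then $x'\leq\cnt(\beta)\leq y$.
As $x'_i<N_i$, Lemma~\ref{lem:exact} also gives $\cnt(\beta)_i=x'_i$.
So $\cnt(\beta)=x'$, and the answer spends exactly one token, namely a $C_i$.
The rule used for this omits a mark $d_i^c$.
This mark differs from $m'$, because $q$ is ordinary, and it does not belong to $\Gen(y)$.
Hence $d_i^c\notin\mk(\beta)$, and $d_i^c$ is hidden at $x'$.
\end{proof}

\begin{theorem}\label{thm:infinite}
If $C_\pi$ is weakly bisimulation finite, then $\Mm$ halts.
\end{theorem}

\begin{proof}
Suppose that $\Mm$ does not halt.
Lemmata~\ref{lem:start} and~\ref{lem:loops} provide a run of exact steps from a hidden position to $(s,\zero)$, all of whose vectors are at most $N$.
We show by induction that all its positions are hidden, and that all those after the first with an ordinary state are strongly hidden.
A step into an ordinary state is handled by Lemma~\ref{lem:step}(1).
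A step into a decrementing state is not the first step, and it leaves an ordinary state.
Its source is therefore strongly hidden, and Lemma~\ref{lem:step}(2) applies.

So $(s,\zero)$ is hidden: there are configurations $\alpha\approx\beta$ without tokens, and some $b$, such that $s^b\in\mk(\alpha)\setminus\mk(\beta)$.
Let $t$ be an edge leaving $s$.
Then $\alpha$ can perform $a_{t,b}$.
Silent moves from $\beta$ only duplicate and erase its marks, so $\beta$ cannot answer.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership in $\Sigma^0_1$, enumerate all finite $\eps$-LTSs with a distinguished configuration, and test each by Lemma~\ref{lem:given}.
For hardness, the erasable BPP $\Pp$ is computable from $\Mm$.
By Theorems~\ref{thm:finite} and~\ref{thm:infinite}, the variable $C_\pi$ is weakly bisimulation finite if, and only if, $\Mm$ halts.
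Lemma~\ref{lem:two} reduces the number of visible actions to two.
\end{proof}

\begin{corollary}
There is no computable function $g$ such that every weakly bisimulation finite variable of a BPP of description size $k$ is weakly bisimilar to a configuration of an $\eps$-LTS with at most $g(k)$ configurations.
\end{corollary}

\begin{proof}
With such a function, finitely many applications of Lemma~\ref{lem:given} would decide the problem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Weak bisimulation finiteness of basic parallel processes is $\Sigma^0_1$-complete, even for normed processes with two visible actions.
This replaces the earlier \textsc{PSpace} lower bound, and shows that the undecidability known for Petri nets does not depend on synchronization.
For pushdown systems with deterministic $\eps$-transitions, the threshold at which pumping stops to matter is at most doubly exponential~\cite{GP23}; for BPP it has no computable bound.
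Our proof relies on variables that vanish silently and on a silent choice between two ways of spending a token.
It would be interesting to know which restrictions on $\eps$-rules make the problem decidable.

\end{document}
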